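\documentclass[a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{cite}

\newcommand{\A}{\mathfrak A}
\newcommand{\lang}{\mathcal{L}}
\renewcommand{\L}{{\boldsymbol{L}}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\inp}{\boldsymbol{x}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb F}

\title{An Elementary Proof that FO-definability of Regular Languages is PSpace-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kurucz, Ryzhikov, Savateev and Zakharyaschev that $\FO(<)$-, $\FO(<,\equiv)$- and $\FO(<,\MOD)$-definability of regular languages are \PSpace-hard for minimal DFAs and in \PSpace{} for 2NFAs. The three lower bounds come from one automaton, obtained by naming the tape cells of a Turing machine by the elements of a group. The upper bounds come from evaluating the algebraic characterisations of the logics directly in the syntactic monoid. Neither part uses a classification theorem for finite groups.
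\end{abstract}

\section{Introduction}

This paper simplifies the proof of a theorem on the complexity of recognising first-order definable regular languages. Three logics over finite words are involved: first-order logic $\FO(<)$ with the order on positions, its extension $\FO(<,\equiv)$ by the predicates $x\equiv 0\pmod n$, and its extension $\FO(<,\MOD)$ by quantifiers that count positions modulo $n$. Each has a classical algebraic characterisation, recalled in Table~\ref{tab:algebra}.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}\toprule
$\L$ is definable in & if and only if & see\\
\midrule
$\FO(<)$ & every group in $M(\L)$ is trivial & \cite{Schutz65,MP71}\\
$\FO(<,\equiv)$ & for all $t$, every group in $\eta_\L(\Sigma^t)$ is trivial & \cite{BCST92,Straubing94}\\
$\FO(<,\MOD)$ & every group in $M(\L)$ is solvable & \cite{STT95,Straubing94}\\
\bottomrule
\end{tabular}
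\smallskip
\caption{Definability of a regular language $\L\subseteq\Sigma^*$ in terms of its syntactic morphism $\eta_\L\colon\Sigma^*\to M(\L)$.}
\label{tab:algebra}
\end{table}

For languages given by DFAs, Stern~\cite{Stern85} placed $\FO(<)$-definability in \PSpace, and Cho and Huynh~\cite{CH91} proved it \PSpace-hard; another proof is due to Bern\'atsky~\cite{Bernatsky97}. Gla{\ss}er, Schmitz and Selivanov~\cite{GSS08} deduced \PSpace-completeness for $\FO(<,\equiv)$. Kurucz, Ryzhikov, Savateev and Zakharyaschev~\cite{KRSZ21,KRSZ23} showed that, for each of the three logics, the problem is \PSpace-hard for minimal DFAs and in \PSpace{} for two-way nondeterministic automata (2NFAs).

Theirs is the only proof of the full theorem that we know of. It translates Table~\ref{tab:algebra} into patterns in DFAs, using the solvability criterion of Kaplan and Levy~\cite{KL10}, which rests on Thompson's classification of minimal simple groups~\cite{Thompson68}. The lower bounds insert automata that check computation histories, in the style of~\cite{Kozen77,CH91}, into three families of permutation automata. They also use the subgroup structure of $\mathrm{PSL}_2(p)$ and a bound on primes in arithmetic progressions. The upper bounds determinise the 2NFA and search for the patterns.

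\smallskip
\noindent
\emph{Our contribution} is a proof that needs none of these ingredients. Beyond Table~\ref{tab:algebra}, it uses only Savitch's theorem, Bertrand's postulate and undergraduate algebra. We first restate the table in a form that can be tested in small space, expressing solvability by nested commutators (Theorem~\ref{crit}). For the lower bounds (Theorem~\ref{hard}), we let a group $G$ permute the tape cells of a Turing machine. This gives a visibly minimal DFA whose monoid contains $G$ if the machine accepts, and otherwise involves only proper subgroups of $G$. The one fact about particular groups that we need is proved in full. The upper bounds (Theorem~\ref{upper}) follow by evaluating Theorem~\ref{crit} on the behaviours of the 2NFA.

Several ideas are borrowed. Forcing many automata to read the same word by a cycle of prime length comes from~\cite{CH91}, and replacing the cycle by a minimal unsolvable group comes from~\cite{KRSZ21}. Encodings of computations by products of very small aperiodic monoids appear in~\cite{BMT92,FK18}. Nested commutators are familiar from~\cite{Barrington89}, and behaviours of two-way automata go back to~\cite{Shepherdson59,Birget89} and are also used in~\cite{KRSZ21}.

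\section{Preliminaries}

We fix notation and record two standard facts.

\subsection{Monoids and Groups}

Let $M$ be a finite monoid. A \emph{group in} a set $X\subseteq M$ is a subset of $X$ that forms a group under the multiplication of $M$. Its identity can be any idempotent $e$ of $M$. The largest group in $M$ with identity $e$ is
\[
H_e=\{x\in M\mid ex=xe=x \text{ and } xy=yx=e \text{ for some } y\in M\}.
\]
The \emph{derived series} of a group $G$ starts with $G^{(0)}=G$, and $G^{(i+1)}$ is generated by the commutators $x^{-1}y^{-1}xy$ with $x,y\in G^{(i)}$. The group is \emph{solvable} if some $G^{(i)}$ is trivial. Subgroups and quotients of solvable groups are solvable. An \emph{involution} is an element of order~2.

\subsection{Automata: DFAs and 2NFAs}

A \emph{2NFA} $\A=(Q,\Sigma,\delta,Q_0,F)$ has a transition function $\delta\colon Q\times\Sigma\to 2^{Q\times\{-1,0,1\}}$, listing the possible next states and head moves. A computation stops when the head leaves the input word. The word is in $\L(\A)$ if some computation starting on its first letter in a state from $Q_0$ leaves it to the right in a state from $F$. The empty word is in $\L(\A)$ if $Q_0\cap F\neq\emptyset$. NFAs and DFAs are special cases.

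We specify the transitions of a DFA by partial maps $q\mapsto q\cdot a$ on a set $Q$, one for each letter $a$. Undefined transitions lead to a rejecting trash state, which is not counted in $Q$. The partial maps $q\mapsto q\cdot w$, for $w\in\Sigma^*$, form the \emph{transition monoid} $M(\A)$. If $\A$ is the minimal DFA of $\L$, then $M(\A)$ is the \emph{syntactic monoid} $M(\L)$, and the \emph{syntactic morphism} $\eta_\L$ sends each word to its map. Equivalently,
\begin{equation}\label{synt}
\eta_\L(u)=\eta_\L(v)\quad\text{iff}\quad (wuw'\in\L\Leftrightarrow wvw'\in\L)\ \text{ for all } w,w'\in\Sigma^*.
\end{equation}
For $Y\subseteq Q$, let $W_Y$ be the monoid of words that are defined on all of $Y$ and permute it. Let $P_Y$ be the group of permutations of $Y$ that they induce. Then
\begin{equation}\label{embed}
\text{every group in $M(\A)$ embeds in $P_Y$, for some $Y\subseteq Q$.}
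\end{equation}
Indeed, let $Y$ be the image of the identity $e$ of the group, so that $e$ fixes $Y$ pointwise. Each element $x$ of the group permutes $Y$, because $x=xe$ and $xx^{-1}=e$. It is determined by this permutation, because $x=ex$.

\section{Criteria of $\lang$-definability}

The following reformulation of Table~\ref{tab:algebra} is needed only for the upper bounds. For an idempotent $e\in M(\L)$, define the sets of nested commutators
\begin{equation}\label{comm}
C_0(e)=H_e,\qquad C_{i+1}(e)=\{z\in H_e\mid xy=yxz \text{ for some } x,y\in C_i(e)\}.
\end{equation}
Call $(e,x)$ a \emph{witness} if $e$ is idempotent, $x\in H_e$ and $x\ne e$.

\begin{theorem}\label{crit}
Let $\L$ be a regular language with $|M(\L)|\le 2^d$. Then
\begin{description}
\item[$(i)$] $\L$ is not $\FO(<)$-definable iff there is a witness\textup{;}
\item[$(ii)$] $\L$ is not $\FO(<,\equiv)$-definable iff there is a witness $(\eta_\L(u),\eta_\L(v))$ with $|u|=|v|$\textup{;}
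\item[$(iii)$] $\L$ is not $\FO(<,\MOD)$-definable iff there is a witness $(e,x)$ with $x\in C_d(e)$.
\end{description}
\end{theorem}

\begin{proof}
Item $(i)$ and the implication $(\Rightarrow)$ in $(ii)$ are immediate from Table~\ref{tab:algebra}. For $(\Leftarrow)$ in $(ii)$, let $x=\eta_\L(v)$ have order $k$. Then $x^i=\eta_\L(v^iu^{k-i})$ for $1\le i\le k$, so $x$ generates a nontrivial group in $\eta_\L(\Sigma^{k|u|})$.

$(iii)$ Put $G=H_e$. We check by induction that $C_i(e)$ generates $G^{(i)}$. All the sets~\eqref{comm} are closed under conjugation in $G$, so $C_{i+1}(e)$ generates a normal subgroup $K\subseteq G^{(i+1)}$. The generators $C_i(e)$ of $G^{(i)}$ commute modulo $K$, whence $K=G^{(i+1)}$. Each proper step of the derived series at least halves the order, so $G$ is solvable iff $G^{(d)}$ is trivial, that is, iff $C_d(e)=\{e\}$. \qed
\end{proof}

\section{Deciding FO-definability: \PSpace-hardness}

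\begin{theorem}\label{hard}
Let $\lang$ be $\FO(<)$, $\FO(<,\equiv)$ or $\FO(<,\MOD)$. It is \PSpace-hard to decide, given a minimal DFA $\A$, whether $\L(\A)$ is $\lang$-definable.
\end{theorem}

\begin{proof}
Fix a deterministic one-tape Turing machine $\M$ deciding a \PSpace-complete language in polynomial space. We may assume that its head moves at every step, and that it erases the tape and returns to the first cell before entering its only accepting state. A configuration assigns to each cell a symbol from a fixed set $\Delta$: a tape symbol, paired with the current state if the cell is being scanned. Each step of $\M$ rewrites two adjacent cells by one of finitely many \emph{rules} $ab\to a'b'$.

Let $\inp$ be an input and $N\ge 2$ a polynomial bound on the space used on it. Let $G$ be any finite group with $|G|\ge N$. We give $\M$ a tape of exactly $|G|$ cells and \emph{name the cells by the elements of $G$}, in any order.

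The DFA $\A_G$ has the set of states $Q=G\times\Delta$. We say that $(h,a)$ lies in cell $h$, and view a configuration as a subset of $Q$ with one state in each cell. Let $S$ be the initial configuration on $\inp$, and $T$ the accepting one. There are three kinds of letters.
\begin{itemize}
\item For each rule $ab\to a'b'$ and each cell $h$ with right neighbour $k$, a \emph{step} maps $(h,a)$ to $(h,a')$ and $(k,b)$ to $(k,b')$. It is undefined on the other states in these two cells, and fixes all states in the other cells.
\item For each $g\in G$, the \emph{restart} $[g]$ has domain $T$. For all $h\in G$, it maps the state of $T$ in cell $h$ to the state of $S$ in cell $hg$.
\item For each $q,q'\in Q$, a \emph{jump} maps $q$ to $q'$ and is undefined elsewhere.
\end{itemize}
Take any $q_0\in Q$ as the initial and only accepting state. Every $q\in Q$ is reachable by a jump, and the jump from $q$ to $q_0$ is accepted from $q$ alone. So $\A_G$ is minimal.

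A step is defined on the whole of a configuration exactly when its rule applies at its two cells, and then it produces the next configuration. Hence
\begin{equation}\label{run}
\text{$\M$ accepts $\inp$\quad iff\quad $S\cdot u=T$ for some word $u$ consisting of steps.}
\end{equation}

\begin{lemma}\label{main}
$(i)$ If $\M$ accepts $\inp$, then some words of equal length induce a group in $M(\A_G)$ that is isomorphic to $G$.

$(ii)$ If $\M$ rejects $\inp$, then every $P_Y$ is a quotient of a proper subgroup of $G$.
\end{lemma}

\begin{proof}
$(i)$ Take $u$ from~\eqref{run}. The word $[g]u$ has domain $T$, and maps the state of $T$ in cell $h$ to the state of $T$ in cell $hg$. So the words $[g]u$, for $g\in G$, are as required.

$(ii)$ We may assume $|Y|\ge 2$, as otherwise $P_Y$ is trivial. Then no word in $W_Y$ contains a jump. For a jump-free word $w$, let $\pi(w)\in G$ be the product of its restarts. Wherever it is defined, $w$ sends states in cell $h$ to states in cell $h\pi(w)$. The set $K=\pi(W_Y)$ is a submonoid of the finite group $G$, and so a subgroup.

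\emph{$P_Y$ is a quotient of $K$.} First we show that any $w\in W_Y$ with $\pi(w)=1$ fixes each $y\in Y$. The states $y$ and $y\cdot w$ lie in the same cell, and $w$ is defined on both. If every letter of $w$ fixes all states in this cell, we are done. Otherwise, the first letter that does not is defined on only one state in the cell, and again $y=y\cdot w$. Now let $v,w\in W_Y$ with $\pi(v)=\pi(w)$. Both $vw^{|G|-1}$ and $ww^{|G|-1}$ fix $Y$ pointwise, so $v$ and $w$ agree on $Y$. Thus the surjective morphism $W_Y\to P_Y$ factors through $K$.

\emph{$K$ is proper.} Suppose $K=G$. Then $Y$ meets every cell, and so does its image under any prefix of a word in $W_Y$. Some $w\in W_Y$ contains a restart, so $ww$ has a prefix $v[g]u[g']$ in which $u$ consists of steps. The set $Y\cdot v[g]$ is contained in $S$, the image of $[g]$. The set $Y\cdot v[g]u$ is contained in $T$, the domain of $[g']$. Both meet every cell, so they equal $S$ and $T$, respectively. By~\eqref{run}, $\M$ accepts $\inp$, a contradiction. \qed
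\end{proof}

For $\FO(<)$ and $\FO(<,\equiv)$, take $G=\mathbb Z_p$ for a prime $p$ with $N\le p\le 2N$, which exists by Bertrand's postulate. Its only proper subgroup is trivial. By Lemma~\ref{main}, \eqref{embed} and Table~\ref{tab:algebra}, $\L(\A_G)$ is definable in both logics if $\M$ rejects $\inp$, and in neither if $\M$ accepts $\inp$.

For $\FO(<,\MOD)$, we use the group $\SL_2(\F)$ of $2\times2$ matrices of determinant~1 over a field $\F$. The next lemma is classical, being a consequence of Dickson's list of subgroups~\cite{Dickson01}. In characteristic~2 it has a short direct proof, whose use of involutions is in the tradition of~\cite{BSW58}.

\begin{lemma}\label{sl}
If $r$ is prime and $\F$ has $2^r$ elements, then $\SL_2(\F)$ is unsolvable and has no unsolvable proper subgroup.
\end{lemma}

\begin{proof}
By row reduction, $\SL_2(\F)$ is generated by the matrices
$U_a=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
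$V_a=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$, for $a\in\F$. We have
\begin{equation}\label{conj}
DU_aD^{-1}=U_{\lambda^2a}\quad\text{whenever}\quad D=\left(\begin{smallmatrix}\lambda&*\\0&\lambda^{-1}\end{smallmatrix}\right).
\end{equation}
So $U_{(\lambda^2+1)a}$ is a commutator. Taking $\lambda\ne0,1$ shows that all $U_a$, and symmetrically all $V_a$, are commutators. Hence $\SL_2(\F)$ is unsolvable. Now let $H$ be any unsolvable subgroup.

\emph{The order of $H$ is divisible by $4$.} Otherwise $H$ has a subgroup $K$ of odd order and index at most~2. (If $|H|$ is twice an odd number, multiplication by an involution is an odd permutation of $H$; take the elements that give even permutations.) Choose a matrix $E$ of trace~1 and put $Z=\sum_{k\in K}kEk^{-1}$. Then $Z$ commutes with $K$. It has trace~1, so it is not scalar. The matrices commuting with a nonscalar $2\times 2$ matrix are polynomials in it. Thus $K$ is abelian and $H$ is solvable, a contradiction.

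\emph{Choice of a basis.} If $X^4=I$, then $(X+I)^4=0$, so $(X+I)^2=0$ and $X^2=I$. A subgroup of order~4 of $H$ therefore contains two distinct commuting involutions. An involution $X$ has exactly one invariant line, its \emph{axis} $\ker(X+I)$, so these two have the same axis $\ell$. As triangular groups are solvable, $H$ does not preserve $\ell$, and conjugation gives an involution in $H$ with an axis $\ell'\ne\ell$. In a basis along $\ell$ and $\ell'$, the involutions with these axes are, respectively, the $U_a$ and the $V_a$ with $a\neq 0$. So $V_b\in H$ for some $b\ne0$, and the additive group $A=\{a\mid U_a\in H\}$ has more than two elements. Rescaling a basis vector, we may assume $1\in A$.

\emph{$A$ is a field.} For nonzero $a\in A$, the matrix $U_aV_b$ has trace $ab\ne0$. So it has two distinct eigenvalues in a finite field of characteristic~2, and hence odd order. Two involutions whose product has odd order are conjugate in the dihedral group they generate. Thus $U_a$ is conjugate in $H$ to $V_b$, and so to $U_1$. A matrix conjugating $U_1$ to $U_a$ preserves $\ell$, that is, it is upper triangular. By~\eqref{conj}, $A\setminus\{0\}$ is therefore the image of the upper triangular subgroup of $H$ under the homomorphism $D\mapsto\lambda^2$, and so a multiplicative group.

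As $r$ is prime, the only subfield of $\F$ with more than two elements is $\F$. So $H$ contains all involutions with axis $\ell$. Since $U_1$ and $V_b$ are conjugate in $H$, it also contains all those with axis $\ell'$. Hence $H=\SL_2(\F)$. \qed
\end{proof}

Choose a prime $r$ with $\lceil\log_2N\rceil\le r\le 2\lceil\log_2N\rceil$, and let $G$ be the group of Lemma~\ref{sl}. Then $N\le|G|\le 2^{3r}\le 64N^6$. By Lemmas~\ref{main} and~\ref{sl}, \eqref{embed} and Table~\ref{tab:algebra}, $\L(\A_G)$ is $\FO(<,\MOD)$-definable iff $\M$ rejects $\inp$.

Exhaustive search finds $p$, $r$ and an irreducible polynomial of degree $r$ over $\mathbb Z_2$ in time polynomial in $N$. So in each case $\A_G$ is computable from $\inp$ in polynomial time. As \PSpace{} is closed under complement, Theorem~\ref{hard} follows. \qed
\end{proof}

\begin{remark}
The alphabet of $\A_G$ grows with $\inp$, but a routine recoding gives Theorem~\ref{hard} over $\{0,1\}$. List the letters as $a_1,\dots,a_{m-1}$, and add letters $a_0$ and $a_m$ that act as the identity. Define a DFA on $Q\times\{0,\dots,m\}$, with initial and only accepting state $(q_0,0)$, by
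\[
(q,j)\cdot 0=(q,j+1)\ \text{ for } j<m,\qquad (q,j)\cdot 1=(q\cdot a_j,0).
\]
Let $\overline w$ result from $w$ by replacing each $a_j$ with $0^j1$, so that $(q,0)\cdot\overline w=(q\cdot w,0)$. All states are reachable. If $a$ is the jump from $q$ to $q_0$, then $0^{m-j}1\overline a$ is accepted from $(q,j)$ and from no other $(q',j')$ with $j'\ge j$. So this DFA is minimal.

If $\M$ accepts $\inp$, then the words $\overline{a_m[g]u}$, padded on the right with 1s to a common length, have domain $T\times\{0\}$ and induce a copy of $G$. For the rejecting case, it suffices to embed every nontrivial $P_{Y'}$ of the new DFA in some $P_Y$ of $\A_G$. A nonempty word $w$ permuting $Y'$ must contain a~1. If it ends in $10^j$, then $Y'=Y\times\{j\}$ for some $Y\subseteq Q$, and $0^jw=\overline v0^j$ for some word $v$. So $w$ acts on $Y'$ as $v$ acts on $Y$, as required.
\end{remark}

\section{Deciding $\lang$-definability of 2NFAs in \PSpace}

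Let $\A=(Q,\Sigma,\delta,Q_0,F)$ be a 2NFA and $\L=\L(\A)$. To apply Theorem~\ref{crit}, we need short names for the elements of $M(\L)$. The \emph{behaviour} $\beta(w)$ of a nonempty word $w$ is a binary relation on $Q\times\{-1,1\}$. It contains $((q,i),(q',j))$ iff $\A$, having entered $w$ in direction $i$ and state $q$, can leave it in direction $j$ and state $q'$. Here, entering in direction $1$ means starting on the first letter, and entering in direction $-1$ means starting on the last. Let $\beta(\varepsilon)$ be the identity relation. A behaviour takes $d=4|Q|^2$ bits.

One can compute $\beta(uv)$ from $\beta(u)$ and $\beta(v)$ in polynomial time. Consider the three boundaries before $u$, between $u$ and $v$, and after $v$. A \emph{crossing} consists of a boundary, a direction and a state. Each pair in $\beta(u)$ gives an edge from a crossing into $u$ to a crossing out of $u$, and likewise for $v$. Cutting computations at the boundaries shows that $\beta(uv)$ is the reachability relation of this graph, from the crossings into $uv$ to those out of $uv$.

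Thus $B=\beta(\Sigma^*)$ is a monoid and $\beta$ is a morphism. Call $b\in B$ \emph{accepting} if it contains $((q,1),(q',1))$ for some $q\in Q_0$ and $q'\in F$. Then $w\in\L$ iff $\beta(w)$ is accepting. Write $b\approx b'$ if, for all $c,c'\in B$, either both or neither of $cbc'$ and $cb'c'$ are accepting. By~\eqref{synt}, $\eta_\L(u)=\eta_\L(v)$ iff $\beta(u)\approx\beta(v)$. So $M(\L)$ is the quotient $B/{\approx}$, and $|M(\L)|\le 2^d$.

\begin{theorem}\label{upper}
Let $\lang$ be $\FO(<)$, $\FO(<,\equiv)$ or $\FO(<,\MOD)$. One can decide in \PSpace, given a 2NFA $\A$, whether $\L(\A)$ is $\lang$-definable.
\end{theorem}

\begin{proof}
Let $R=\{(\beta(u),\beta(v))\mid |u|=|v|\}$. To test membership in $R$, guess $u$ and $v$ in parallel, letter by letter, storing only their behaviours. By Savitch's theorem that $\textsc{NPSpace}=\PSpace$~\cite{Savitch70}, this test can be made deterministic in polynomial space. As $b\in B$ iff $(b,b)\in R$, we can loop through $B$ in polynomial space. Two nested loops decide $\approx$.

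We can therefore compute in $M(\L)$, representing its elements by behaviours and using $\approx$ for equality. One more loop decides whether $x\in H_e$, and so whether $(e,x)$ is a witness. Searching for a witness in $B\times B$ or in $R$ decides conditions $(i)$ and $(ii)$ of Theorem~\ref{crit}, respectively.

For $(iii)$, we also test membership in $C_d(e)$, by recursion on~\eqref{comm}. To decide whether $z\in H_e$ is in $C_{i+1}(e)$, loop through the pairs $x,y$ with $xy=yxz$, and test $x\in C_i(e)$ and then $y\in C_i(e)$, reusing the space. The recursion has depth $d$ and stores $O(d)$ bits at each level, so it runs in polynomial space. \qed
\end{proof}

\section{Further Research}

Lemma~\ref{main} holds for every sufficiently large finite group, so it also applies to other restrictions on the groups in $M(\L)$. For example, the dihedral group of order $2p$, for an odd prime $p$, is not nilpotent, while its proper subgroups are cyclic. It is therefore \PSpace-hard to decide, given a minimal DFA, whether all groups in its transition monoid are abelian, and also whether they are all nilpotent. The same reduction works for any class of finite groups closed under subgroups and quotients, provided that a minimal non-member of order at least $N$ can be constructed in time polynomial in $N$. It would be interesting to determine the complexity for classes whose minimal non-members are too sparse for this.

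\end{document}
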